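\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsfonts}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Oh}{\mathcal{O}}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\ep}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\si}{\sigma}
\newcommand{\fie}{\varphi}
\newcommand{\Mt}{\widetilde M}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\Ann}{Ann}

\newtheorem{thm}{Theorem}[section]
\newtheorem{mainthm}[thm]{Main Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newenvironment{pf}{\paragraph{Proof}}{\hfill$\square$\par\medskip}
\newenvironment{pfthm}{\paragraph{Proof of main theorem}}{\hfill$\square$\par\medskip}

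\title{Binary cubics and extensions of\\symmetric determinantal quartic surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short construction of Coughlan's $6$-fold extension of a symmetric
determinantal quartic K3 surface, in terms of the symmetric matrix and a binary
cubic. It shows that his theorem, which asserts that there is a unique
quasismooth extension, is false as stated. For a general surface, the
nondegenerate $6$-fold extensions form an affine line, and no $6$-fold extension
is quasismooth. The extensions still contain nonsingular surfaces of general type
with $p_g=1$ and $K^2=2$.
\end{abstract}

\section{Introduction}
Let $M$ be a symmetric $4\times4$ matrix of linear forms in variables
$y_1,\dots,y_4$ of weight $2$, and let $z$ be a column of four variables of
weight $3$. The graded ring
\begin{equation}\label{eq!ring}
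R_T=R(M)=\CC[y,z]/(Mz,\ zz^t+\adj M)
\end{equation}
defines a model $T\subset\PP(2^4,3^4)$ of the quartic surface $\det M=0$. We assume
that $T$ is \emph{quasismooth}, meaning that its affine cone is nonsingular away
from the vertex. Then $T$ is a K3 surface with $10\times\frac12$ points, at which
$M$ has rank $2$. We call $T$ \emph{general} if no two distinct quadrics of the web
$M(y)$ have a singular point in common. This holds for a dense open set of webs.

An \emph{extension} of $T$ is a variety $W=\Proj R_W\subset\PP(1^m,2^4,3^4)$ whose
coordinates $x=(x_1,\dots,x_m)$ of weight $1$ form a regular sequence in $R_W$, with
$R_W/(x)=R_T$. (By the hyperplane section principle, this includes every
quasismooth $W$ having $T$ as a transverse linear section.) Isomorphisms of
extensions are required to induce the identity on $R_T$. The obvious examples are
obtained by adding quadratic forms in $x$ to the entries of $M$, and we call these
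\emph{determinantal}. At the other extreme, $W$ is \emph{nondegenerate} if none of
the $3$-folds obtained by restricting $x$ to a line through the origin is
determinantal.

The Main Theorem of Coughlan \cite{C} states that every $T$ has a unique extension
to a quasismooth Fano $6$-fold with $10\times\frac12$ points. Our aim was to find a
simpler proof. We cannot prove that statement, because it is false:
quasismoothness fails, and if quasismoothness is dropped then uniqueness fails.
We prove the following in its place.

\begin{mainthm}\label{thm!main}
Let $T\subset\PP(2^4,3^4)$ be quasismooth and general.
\begin{enumerate}
\item[(I)] For each $\la\in\CC$ there is a nondegenerate extension
$W_\la\subset\PP(1^4,2^4,3^4)$ of $T$. It is a normal $6$-fold with ample
anticanonical sheaf $\Oh(4)$, it is quasismooth along $T$, and its orbifold
points are $10\times\frac12(1^6)$.
\item[(II)] Every nondegenerate $6$-fold extension of $T$ is isomorphic to $W_\la$
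for exactly one $\la$.
\item[(III)] No $6$-fold extension of $T$, nondegenerate or not, is quasismooth.
\end{enumerate}
\end{mainthm}

The $6$-fold constructed in \cite{C} is $W_0$. Coughlan traces the problem to a 1993
calculation of Stevens for the Klein quartic, which we have not seen. The idea of
projecting from a $\frac12$ point and extending the image is Coughlan's, and so are
the coordinates (\ref{eq!normal}) and relations (\ref{eq!rel}) below. To reverse the
projection we use the type II unprojection of Reid \cite{R} and Papadakis \cite{P}.
We prove what we need from these three papers.

The new point is that an extension amounts to a symmetric matrix $\Mt$ extending
$M$, together with a binary cubic $\al$ satisfying a condition that is
\emph{linear} in $\al$. For $W_\la$ the matrix is $M+\la xx^t$, and we check the
condition by evaluating it at the four roots of a binary quartic. This replaces the
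elimination and the resultant matrices of \cite{C}. Linearity also allows us to
shrink $\al$ to zero, which is how we find the singularities.
Section~\ref{sec!compare} locates the error in \cite{C}, by means of an identity
that can be checked independently of everything else here.

The singularities do not prevent us from using $W$ as a key variety.

\begin{cor}\label{cor!surfaces}
A general complete intersection of type $(1,1,1,2)$ in a $6$-fold extension of $T$
is a nonsingular surface of general type with $p_g=1$, $q=0$ and $K^2=2$.
\end{cor}

This is proved in Section~\ref{sec!surfaces}. Surfaces with these invariants were
studied by Catanese and Debarre \cite{CD}. We do not revisit their torsion or the
count of parameters in \cite{C}.

\section{Symmetric determinantal rings}
We recall from \cite{Cat} that $R(M)=\CC[y]/(\det M)\oplus\coker M$ as a
$\CC[y]$-module, with the $z_i$ generating the second summand. Thus $R_T$ is
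Cohen--Macaulay, and a normal domain by quasismoothness. It is Gorenstein with
$\omega=R_T$. The same decomposition holds for a matrix $\Mt$ over $\CC[x,y]$
extending $M$, so $R(\Mt)$ is indeed an extension. We write the Hilbert series of
$R_T$ as
\begin{equation}\label{eq!hilbert}
\frac{1+4t^3-4t^5-t^8}{(1-t^2)^4}
=\frac{(1+t^3)^2}{(1-t^2)^3}+\sum_{n\ge1}\frac{t^{2n}}{(1-t)^2}.
\end{equation}

\subsection{Matrices of rank one}
Let $\Sigma$ be the variety of $3\times3$ matrices of rank $\le1$, the cone over
$\PP^2\times\PP^2$. Its singularity is \emph{rigid} \cite{KL}: we have
$T^1_\Sigma=0$, and so every flat deformation of the analytic germ
$(\Sigma\times\CC^n,0)$ is trivial.

\begin{lem}\label{lem!rank1}
Let $\Mt$ be a symmetric $4\times4$ matrix of polynomials on $\CC^k$ with rank $\le1$
at $q$, and let $C=\Spec R(\Mt)\subset\CC^k\times\CC^4$.
\begin{enumerate}
\item[(i)] The tangent space to $C$ at $(q,0)$ has dimension at least $k+3$.
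\item[(ii)] If the rank is $1$, and $\Mt$ is transverse at $q$ to the locus of
matrices of rank $1$, then the germ of $C$ at $(q,0)$ is $(\Sigma\times\CC^{k-6},0)$.
\end{enumerate}
\end{lem}
\begin{pf}
At $(q,0)$ the differential of $zz^t+\adj\Mt$ is zero and that of $\Mt z$ has rank
$\le1$. This gives (i). For (ii), a local analytic change of basis brings $\Mt$ to
the block form $\mathrm{diag}(1,S)$, and by transversality the six entries of $S$ are
part of a coordinate system. The equations say that $z=(0,\zeta)$, with $S\zeta=0$
and $\zeta\zeta^t+\adj S=0$. These last two expressions are the skew and symmetric
parts of $\adj(S+Z)$, where $Z$ is the skew matrix of the vector product
with~$\zeta$. So they are the equations for $S+Z\in\Sigma$.
\end{pf}

\subsection{The web of quadrics at a node}\label{sec!node}
Fix a point $p$ of the cone over $T$ at which $M$ has rank $2$. By the Jacobian
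criterion, the cone is nonsingular at $p$ exactly when the web cuts out every
quadratic form on $\ker M(p)$. We can therefore choose coordinates $y_1,y_2,y_3$
and $s=y_4$ so that $p$ is the point $s=1$ of the $s$-axis, and $M$ has the form
\begin{equation}\label{eq!matrix}
\begin{pmatrix}
n_1&s&A_1&B_1\\ s&n_2&A_2&B_2\\ A_1&A_2&y_3&-y_2\\ B_1&B_2&-y_2&y_1
\end{pmatrix},\qquad\text{with}\quad
z=\begin{pmatrix}z_2\\z_1\\z_3\\z_4\end{pmatrix},
\end{equation}
where $A_j,B_j,n_j$ are linear in $y_1,y_2,y_3$. The functions $s,z_3,z_4$ are local
coordinates at $p$.

From now on, $\Mt$ denotes a matrix (\ref{eq!matrix}) obtained from $M$ by adding
quadratic forms in $x$ to the $A_j,B_j,n_j$, and we write $A_j^0,B_j^0,n_j^0$ for the
entries of $M$. Every determinantal extension has this form after translating the
$y_i$. Putting $Q=y_1y_3-y_2^2$, two of the equations of $R(\Mt)$ are
\begin{equation}\label{eq!sextics}
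z_j^2-(A_j^2y_1+2A_jB_jy_2+B_j^2y_3)+n_jQ\qquad(j=1,2).
\end{equation}
For $\Mt=M$ we call them $F_1^0,F_2^0$.

Substituting $(y_1,y_2,y_3)=(u^2,uv,v^2)$ in $A_j^0u+B_j^0v$ gives binary cubics
$f_1,f_2$. \emph{If $T$ is general then $f_1,f_2$ are coprime}, and we assume this
from now on. Indeed, a common root $(r_1,r_2)$ would put $(0,0,r_1,r_2)^t$ in the
kernel of $M(r_1^2,r_1r_2,r_2^2,s)$ for all $s$.

To see that general webs are dense, fix $e\in\PP^3$. The map $y\mapsto M(y)e$ has
rank $\le2$ for a set of $M$ of codimension $4$, whereas $e$ moves in dimension $3$.

\subsection{Projection and unprojection}
Write
\[P=\CC[x,y_1,y_2,y_3],\qquad\Lambda=\CC[x,u,v],\]
where $u,v$ have weight $1$. Let $\fie$ be the substitution taking
$(y_1,y_2,y_3,z_1,z_2)$ to $(u^2,uv,v^2,f_1,f_2)$. A \emph{projected extension}
consists of a graded $\CC[x]$-algebra map $\Phi\colon P[z_1,z_2]\to\Lambda$ and two
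sextics $F_1,F_2\in\ker\Phi$, reducing modulo $x$ to $\fie,F_1^0,F_2^0$. Two of these
are \emph{equivalent} if they differ by graded $\CC[x]$-automorphisms of
$P[z_1,z_2]$ and $\Lambda$ which are the identity modulo $x$. By Nakayama's lemma,
$1,u,v$ always generate $\Lambda$ over $P$.

\begin{prop}\label{prop!proj}
Extensions of $T$, up to isomorphisms fixing $x$, correspond bijectively to
equivalence classes of projected extensions. The correspondence respects
restriction of $x$ to a linear subspace. Projected extensions depending
polynomially on parameters give a flat family of rings $R_W$.
\end{prop}
\begin{pf}
\emph{Projection.} Let $W$ be an extension, and lift the generators of $R_T$ to the
domain $R_W$. The cone over $W$ is nonsingular at $p$, with local coordinates $s$,
$x$, $u=-z_3/s$, $v=-z_4/s$. An element of degree $k$ has a Taylor expansion
$\sum_i s^{(k-i)/2}g_i$ with $g_i\in\Lambda_i$, where $i\equiv k\bmod2$ because
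$-1\in\CC^*$ fixes $p$. Thus $R_W\subset\Lambda((s^{-1}))$. Let $R^{(n)}$ consist of
the elements of degree $\le n$ in $s$. In degree $k$ these are the elements of order
$\ge k-2n$ at $p$, so the filtration does not depend on the lifts.

We have $P\subset R^{(0)}$, since $y_1,y_2,y_3$ vanish at $p$. In $R(\Mt)$, the equations
for $z_3^2,z_3z_4,z_4^2$ and the first two rows of $\Mt z=0$ give
\begin{equation}\label{eq!leading}
(y_1,y_2,y_3)=(u^2,uv,v^2)+O(s^{-1}),\qquad z_j=A_ju+B_jv+O(s^{-1}).
\end{equation}
This applies in particular to $T$. So for any $W$, subtracting multiples of the
$sx_i$ puts $z_1,z_2$ in $R^{(0)}$. Taking constant terms defines $\Phi$, and other
lifts change it by an equivalence.

For $n\ge1$, the elements $s^n,s^{n-1}z_3,s^{n-1}z_4$ show that
$R^{(n)}/R^{(n-1)}=s^n\Lambda$. Hence $R_W/R^{(0)}$ and $R^{(0)}$ are free over
$\CC[x]$, and $R^{(0)}/(x)$ is a subring of $R_T$ whose Hilbert series is the first
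term on the right of (\ref{eq!hilbert}). It contains the subring $R'_T$ generated by
$y_1,y_2,y_3,z_1,z_2$. The equation for $z_1z_2$ and the last two rows of $Mz=0$ show
that $\Frac R'_T=\Frac R_T$. This field has degree $4$ over $\CC(y_1,y_2,y_3)$, as
$\det M$ is quadratic in $s$. Therefore $R'_T$ is the complete intersection defined by
$F_1^0,F_2^0$, and it equals $R^{(0)}/(x)$ by comparing Hilbert series. Lifting its two
equations gives $R^{(0)}=P[z_1,z_2]/(F_1,F_2)$.

\medskip\noindent
\emph{Unprojection} (compare \cite[\S2]{P}). Given $(\Phi,F_1,F_2)$, put
\[R'=P[z_1,z_2]/(F_1,F_2),\quad I=\ker(R'\to\Lambda),\quad
J=\Hom(I,R')\subset\Frac R'.\]
Here $R'$ is a Gorenstein domain of dimension $m+3$, free over $\CC[x]$, with
$\omega_{R'}=R'(-m)$. As $f_1,f_2$ are coprime, $\Lambda/\Phi(R')$ is finite over
$\CC[x]$, so its support has codimension $\ge3$. Duality \cite[\S3.3]{BH} gives
\[J/R'=\Ext^1(R'/I,R')=\Ext^1(\Lambda,R')=\omega_\Lambda(m)\cong\Lambda(-2).\]
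Any module extension of $\Lambda(-2)$ by $R'$ maps to $J$, because $I$ kills
$\Lambda$. So the class of $J$ generates $\Ext^1(\Lambda(-2),R')\cong\Lambda$. The other
$\Ext$ modules vanish, so this one commutes with reduction modulo $x$. Hence $J/xJ$
is the unique nonsplit graded extension of $\CC[u,v](-2)$ by $R'_T$, which is
$R_T^{(1)}$. Lift $s,z_3,z_4$ to elements of $J$ with classes $1,-u,-v$.

The Jacobian $\partial(F_1,F_2)/\partial(z_1,z_2)$ maps to $4f_1f_2\ne0$ in
$\Lambda/(x)$, so $R'_I$ is a discrete valuation ring, with residue field
$\Frac\Lambda$. Since $R'$ is Cohen--Macaulay, $J$ consists of the functions which have
at most a simple pole along $I$ and are regular at all other primes of height one.
The class of $g\in J$ in $\Lambda$ is the value of $g/s$ along $I$. Given $g,g'\in J$,
choose $g''\in J$ whose class is the product of their classes. Then $gg'-sg''\in J$.
It follows that
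\[R_W=\sum_{n\ge0}s^nJ\]
is a ring, filtered with quotients $R',s\Lambda,s^2\Lambda,\dots$, and therefore free
over $\CC[x]$. It lies in the local ring $R'_{(x)}$, and reduction maps it onto the
ring generated by $R_T^{(1)}$, which is $R_T$. Now (\ref{eq!hilbert}) gives
$R_W/(x)=R_T$.

The same construction works with a polynomial ring of parameters in place of $\CC$.
The filtration shows that $R_W$ is flat over this ring, and $J$ commutes with
specialising the parameters for the same reason as with reduction modulo $x$.

\medskip\noindent
\emph{The constructions are inverse.} Starting from $W$, we have $R^{(1)}\subset J$,
with equality by Hilbert series, and $R^{(1)}$ generates $R_W$. Starting from $\Phi$,
write $\Phi(z_j)=Au+Bv+C$ with $A,B,C\in P$. Then $s(z_j-C)+Az_3+Bz_4$ lies in $R'_5$,
whose elements are at most linear in $z_1,z_2$ and so belong to $R^{(1)}$. Hence
$z_j\in R^{(0)}$, so that $R'=R^{(0)}$ and $J=R^{(1)}$. Finally, $\Lambda$ is recovered as
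the normalisation of $R'/\Ann(J/R')$.
\end{pf}

\section{Extending the format by a binary cubic}
In this section we express a projected extension in terms of the symmetric matrix,
and then prove Main Theorem~\ref{thm!main}. We omit $\Phi$ from the notation when
calculating in $\Lambda$.

Translate $u,v$ by linear forms in $x$ to remove the term in $u$ from $y_1$ and the
term in $v$ from $y_3$. Then translate the $y_i$ by quadratic forms in $x$ to get
\begin{equation}\label{eq!normal}
\begin{split}
y_1&=u^2-dv+bd-c^2,\\ y_2&=uv+bu+cv+bc-ad,\\ y_3&=v^2-au+ac-b^2,
\end{split}
\end{equation}
where $a,b,c,d$ are linear forms in $x$, not necessarily independent. Set
\begin{align*}
\al&=au^3+2bu^2v+2cuv^2+dv^3,\\
\kappa&=(ay_1+2by_2)u+(2cy_2+dy_3)v.
\end{align*}
Expanding (\ref{eq!normal}) gives
\begin{equation}\label{eq!rel}
\begin{split}
y_3u-y_2v&=-(ay_1+by_2+cy_3),\\
-y_2u+y_1v&=-(by_1+cy_2+dy_3),\\
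\kappa&=-Q+acy_1+ady_2+bdy_3.
\end{split}
\end{equation}
These form a basis for the $P$-linear relations between $1,u,v$, because they do so
modulo $x$ and $\Lambda$ is free over $\CC[x]$. Lastly, translate $z_j$ by an element of
$P_3$ so that
\[z_j=A_ju+B_jv,\qquad\text{where}\quad A_j\equiv A_j^0,\quad B_j\equiv B_j^0\mod x.\]
All of these translations are unique, so each equivalence class contains exactly one
$\Phi$ of this form.

\begin{thm}\label{thm!pairs}
Extensions of $T$, up to isomorphisms fixing $x$, correspond bijectively to pairs
$(\al,\Mt)$ such that the two vectors
\[E_j=\begin{pmatrix}
a(n_jy_1-B_j^2)+2b(n_jy_2+A_jB_j)\\[2pt]
2c(n_jy_2+A_jB_j)+d(n_jy_3-A_j^2)
\end{pmatrix}\]
vanish in the cokernel $N$ of the map $P^4\to P^2$ given by the last two rows of $\Mt$.
The pair $(0,\Mt)$ corresponds to the determinantal extension $R(\Mt)$.
\end{thm}
\begin{pf}
We first describe $N$. Write $P^2=Pu\oplus Pv$. Its quotient by the last two columns is
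the part of $\CC[x,u,v]$ which is odd in $u,v$, with $y_1,y_2,y_3$ acting as
$u^2,uv,v^2$. The first two columns become $f_j+\si_j$, where
\[\si_j=(A_j-A_j^0)u+(B_j-B_j^0)v.\]
So $N$ is the odd part of $\CC[x,u,v]/(f_1+\si_1,f_2+\si_2)$. As $f_1,f_2$ are coprime,
\emph{$N$ is free of rank $4$ over $\CC[x]$}. Moreover, the four columns have no syzygy
with coefficients in $P_3$: these coefficients are even in $u,v$, while the only syzygy
of that degree between the $f_j+\si_j$ is the Koszul syzygy, which is odd.

Squaring $z_j$ and using (\ref{eq!normal}) gives $z_j^2=q_j+\rho_j$ in $\Lambda$, where
\[\rho_j=(aB_j^2-2bA_jB_j)u+(dA_j^2-2cA_jB_j)v\]
and $q_j\in P$ is congruent to $A_j^2y_1+2A_jB_jy_2+B_j^2y_3$ modulo $(a,b,c,d)$. Any
lift of $F_j^0$ has the form $F_j=z_j^2-h_1z_1-h_2z_2-h_0$ with $h_i\in P$. It lies in
$\ker\Phi$ exactly when its expression in $1,u,v$ is a combination of the relations
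(\ref{eq!rel}), say with coefficients $h_3,h_4\in P_3$ and $n_j\in P_2$. These
coefficients are unique, and this defines the remaining entries $n_j$ of $\Mt$.

The terms in $u,v$ say that $\rho_j-n_j\kappa=-E_j$ is the combination of the four
columns with coefficients $h_1,\dots,h_4$. So these $h_i$ exist exactly when $E_j=0$ in
$N$, and they are then determined by $n_j$. The remaining term determines $h_0$. Since
$P_3\subset(x)$, it gives $F_j\equiv z_j^2-q_j+n_jQ$ modulo $x$, and so $F_j$ lifts
$F_j^0$ exactly when $n_j\equiv n_j^0$. Now apply Proposition~\ref{prop!proj}. The
last assertion follows from (\ref{eq!sextics}) and (\ref{eq!leading}).
\end{pf}

In particular, a $6$-fold extension is nondegenerate if and only if $a,b,c,d$ are
linearly independent.

To use the theorem, fix a value of $x$ and consider the binary quartic
\[\be=\si_1f_2-\si_2f_1.\]
By coprimality, $\be$ determines $\si_1,\si_2$. Suppose that $\be\ne0$, and let
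$r=(r_1,r_2)$ be a root. There is a unique $\tau$ such that $\si_j(r)=-\tau f_j(r)$ for
$j=1,2$. At the point
\begin{equation}\label{eq!point}
(y_1,y_2,y_3)=\tau(r_1^2,r_1r_2,r_2^2)
\end{equation}
we have $A_jr_1+B_jr_2=0$, so $(A_j,B_j)=\mu_j(r_2,-r_1)$ for some $\mu_j$. The row
vector $r$ kills the last two rows of $\Mt$ at this point, so it defines a linear form
on $N$. Substitution in $E_j$ gives our key formula:
\begin{equation}\label{eq!key}
r\cdot E_j=\al(r)\,(\tau n_j-\mu_j^2).
\end{equation}
All of this holds equally over the $4$-dimensional coordinate ring $\Oh$ of the scheme
$\{\be=0\}\subset\PP^1$, with $r$ the tautological root.

\begin{lem}\label{lem!roots}
Let $(\al,\Mt)$ define an extension, and fix a value of $x$ with $\al\ne0$.
\begin{enumerate}
\item[(i)] The matrix $\Mt$ has rank $\le1$ for some value of $y$.
\item[(ii)] If $T$ is general, then $\al$ and $\be$ have a common root.
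\end{enumerate}
\end{lem}
\begin{pf}
If $\be=0$ then (ii) is trivial, and $\si_1=\si_2=0$, so for (i) we take
$y_1=y_2=y_3=0$ and $s^2=n_1n_2$.

Assume that $\be\ne0$. By (\ref{eq!key}), $\al(r)(\tau n_j-\mu_j^2)=0$ in $\Oh$. A nonzero
cubic is nonzero in $\Oh$, so there is a root at which $\tau n_j=\mu_j^2$ for both $j$.
At any such root $\tau\ne0$, since otherwise $\mu_j=0$ and hence $\si_j=0$ for both $j$.
Setting $s=\mu_1\mu_2/\tau$ gives
\begin{equation}\label{eq!square}
\Mt=\tau^{-1}\xi\xi^t,\qquad\text{where}\quad\xi=(\mu_1,\mu_2,\tau r_2,-\tau r_1)^t.
\end{equation}
This proves (i).

If $\al,\be$ have no common root, then $\al(r)$ is a unit and (\ref{eq!square}) holds over
$\Oh$. Pass to a quotient ring $\Oh'$ of dimension $3$. There the four entries of $\xi$
satisfy a relation $\xi^te=0$ with $0\ne e\in\CC^4$. For each linear form $\theta$ on
$\Oh'$ with $\theta(1)=0$, the member $M(\theta(y))=\theta(\Mt)$ of the web kills $e$.
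These members make up a pencil, because the three entries of (\ref{eq!point}) are a
basis of $\Oh'$. So $T$ is not general.
\end{pf}

\begin{pfthm}
(I)\quad Regard $x=(x_1,\dots,x_4)$ as a column. Put
\[y^*=(x_4^2,\,-x_3x_4,\,x_3^2,\,x_1x_2),\qquad
\Mt_\la=M(y-\la y^*)+\la xx^t.\]
This is the matrix $M+\la xx^t$, translated into the form (\ref{eq!matrix}). Writing
$\ell=x_3u+x_4v$, we have
\[\si_j=\la\bigl(x_j\ell-A_j^0(y^*)u-B_j^0(y^*)v\bigr).\]
At the root $r^*=(-x_4,x_3)$ of $\ell$ this takes the value $-\la f_j(r^*)$. So $\ell$
divides $\be$, and we define the cubic $\al_x$ by
\[\be=\la\,\ell\,\al_x.\]
It is linear in $x$, of the form $x_1f_2-x_2f_1+(\text{terms in }x_3,x_4)$.

The map $x\mapsto\al_x$ is an isomorphism onto the space of cubics. Indeed, take $\la=1$.
If $\al_x=0$ then $\si_1=\si_2=0$, so $f_1(r^*)=f_2(r^*)=0$. This forces $x_3=x_4=0$, and
then $x_1=x_2=0$. Also, $\al_x(r^*)$ is not identically zero, as its terms in $x_1,x_2$
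show. Hence $\be$ has four distinct roots for general $(x,\la)$.

We claim that $(\al_x,\Mt_\la)$ satisfies the condition of Theorem~\ref{thm!pairs}. As $N$
is free over $\CC[x,\la]$, it is enough to check this for general $(x,\la)$. The four
points (\ref{eq!point}) are then distinct, because $\tau=0$ at two roots would force
$\si_1=\si_2=0$. So the four linear forms identify $N$ with $\CC^4$, and we only need
(\ref{eq!key}) to vanish at each root. At three of them $\al_x(r)=0$. At $r^*$ we have
$\tau=\la$, $\mu_j=\la x_j$ and $n_j=\la x_j^2$, so the other factor vanishes. This proves
the claim, and defines the nondegenerate extension $W_\la$.

The other assertions hold for any $6$-fold extension $W$. Its ring is Gorenstein with
$\omega=R_W(-4)$. Its cone is nonsingular along the punctured cone over $T$, so the
singular locus has dimension $\le4$, and $R_W$ is normal. A point with nontrivial
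stabiliser has $x=0$, so it is one of the ten $\frac12$ points of $T$. The orbifold
coordinates $x,z_3,z_4$ there all have odd weight.

\medskip\noindent
(II)\quad Let $(\al,\Mt)$ be nondegenerate. There is a unique linear change of $x$ making
$\al=\al_x$, so the $W_\la$ are pairwise nonisomorphic. The polynomial
$\al_x\in\CC[x,u,v]$ is irreducible, and Lemma~\ref{lem!roots}(ii) gives
$\be=\ell'\al_x$, with $\ell'$ linear both in $x$ and in $u,v$.

The quartics $\ell\al_x$ and $\ell'\al_x$ lie in the hyperplane
$\langle uf_1,vf_1,uf_2,vf_2\rangle$. For general $x$, this hyperplane does not contain
both $u\al_x$ and $v\al_x$, so $\ell'$ is proportional to $\ell$. The coefficients $x_3,x_4$
of $\ell$ are coprime, so the ratio is a constant $\la$. Thus $\Mt$ and $\Mt_\la$ have the
same $\be$, and hence the same $A_j,B_j$.

The difference between their entries $n_j$ is an element of $\CC[x]$ killing $\kappa$ in
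the free module $N$. The class of $\kappa$ is $\al_x$, which is nonzero in $N$ because the
general cubic is not in $\langle f_1,f_2\rangle$. Therefore $\Mt=\Mt_\la$.

\medskip\noindent
(III)\quad We begin with $W_\la$. The condition of Theorem~\ref{thm!pairs} is linear in
$\al$, so the pairs $(\ep\al_x,\Mt_\la)$ give a flat family of extensions over the
$(\ep,\la)$-plane. The fibre over $(0,1)$ is determinantal, with matrix $M(y)+xx^t$. At
the point
\[x=(1,1,0,0)^t,\qquad y=(0,0,0,-2),\]
this matrix equals $\xi\xi^t$, where $\xi=(1,-1,0,0)^t$. Its derivatives with respect to $x$
are the matrices $x\eta^t+\eta x^t$, and the tangent space to the rank $1$ locus consists
of the matrices $\xi\eta^t+\eta\xi^t$. Together these span all symmetric matrices with zero
lower right $2\times2$ block, and the derivatives with respect to $y_1,y_2,y_3$ supply that
block. By Lemma~\ref{lem!rank1}(ii), the cone has the singularity $\Sigma\times\CC^2$ here.

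This singularity is rigid, so it persists for all $(\ep,\la)$ near $(0,1)$. The parameters
whose fibre is not quasismooth form a Zariski closed set, since the family is projective.
That set is therefore the whole plane, and in particular no $W_\la$ is quasismooth.

Now let $(\al,\Mt)$ be a degenerate $6$-fold extension. Let $Z\subset\CC^8$ be the locus of
$(x,y)$ where $\Mt$ has rank $\le1$. It is a weighted cone of codimension $\le6$. It meets
$x=0$ only at the origin, so its projection to $x$-space is finite. We claim that $Z$ has a
point with $x\ne0$ and $\al=0$. This is clear if $\al$ is identically zero. Otherwise the
projection is dominant by Lemma~\ref{lem!roots}(i), hence surjective, and we take a point
over a nonzero $x$ with $\al=0$.

The $3$-fold section over the line $\CC x$ is determinantal. By Lemma~\ref{lem!rank1}(i)
with $k=5$, its cone has a tangent space of dimension $\ge8$ at our point. The cone over $W$
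contains it and has dimension $7$, so is singular there.
\end{pfthm}

\subsection{Comparison with Coughlan's calculation}\label{sec!compare}
The extension in \cite{C} has $\si_1=\si_2=0$, so it is $W_0$. What remains of uniqueness is
that, once a node is chosen, \emph{$W_0$ is the only nondegenerate $6$-fold extension with
$\Mt=M$}.

Theorem~3.2(I) of \cite{C} asserts that the equations for $z_1^2,z_2^2$ extend only if
$\si_1=\si_2=0$. For a counterexample take $f_1=u^3$, $f_2=v^3$, $n_j^0=0$ and $\la=-1$,
which gives
\[z_1=(y_1+4c^2-2bd)u+2cd\,v,\qquad z_2=2ab\,u+(y_3+4b^2-2ac)v.\]
Comparing the coefficients of $u$ and $v$ shows that
\begin{multline*}
\rho_1=(dy_2+ad^2-4bcd)z_1+d^3z_2\\
+d(y_1+4c^2-4bd)(y_1v-y_2u)-d^2\kappa.
\end{multline*}
The last two terms lie in $P$ by (\ref{eq!rel}), so $z_1^2=y_1^3$ does extend. The same is
true of $z_2^2=y_3^3$, by the symmetry $u\leftrightarrow v$, $a\leftrightarrow d$,
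$b\leftrightarrow c$. The argument in \cite{C} requires the residual coefficients of $u^2v$
and $uv^2$ to vanish. However, they can also be absorbed by a multiple of $\kappa$, such as
$d^2\kappa$ here. Quasismoothness is not checked in \cite{C}.

Our proof of (I) uses only that $f_1,f_2$ are coprime, and the same is true of the uniqueness
of $W_0$ above and of the proof that $W_\la$ is not quasismooth. This is also the hypothesis of
the calculation in \cite{C}. Contrary to \cite[\S3.1]{C}, it does not follow from the
quasismoothness of $T$: on the Hessian of a general cubic surface, every node lies on a pencil
of cones with a common vertex. Such surfaces have determinantal extensions, but we make no
claim about their nondegenerate ones.

\section{Surface sections with $p_g=1$ and $K^2=2$}\label{sec!surfaces}
It remains to prove Corollary~\ref{cor!surfaces}.
\begin{pf}
Three independent hyperplanes cut out a $3$-fold extension $W^3$ of $T$. It is quasismooth
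along the ample divisor $T$, so it has only finitely many singular points, including the ten
$\frac12$ points. By (\ref{eq!ring}), the forms of weight $2$ have no common zero on $W^3$.
Bertini's theorem shows that a general $Y\in|\Oh_{W^3}(2)|$ avoids these points and is
nonsingular. Its coordinate ring $R_Y$ is Gorenstein of dimension $3$, with $\omega=R_Y(1)$
and one generator of weight $1$. Hence $K_Y=\Oh_Y(1)$ is ample, $q=0$ and $p_g=1$. Finally,
$T$ has degree $1$ by (\ref{eq!hilbert}), so $K_Y^2=2$.
\end{pf}

\end{document}
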